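\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\MT}{\operatorname{MT}}

\title{Roots of unity in torsion fields of abelian varieties:\\ a short proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-40pt}
\begin{abstract}
We give a short proof of Lombardo's theorem that every abelian variety over a number field has the weak property $(\mu)$ of Hindry and Ratazzi. From a single Galois automorphism fixing a torsion subgroup, Lagrange interpolation produces all the others that are needed. We also give a short proof that the strong property $(\mu)$ fails for Mumford's fourfolds.
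\end{abstract}

\noindent\textbf{MSC classes:} 11G10, 11F80, 14K15

\section{Introduction}
Let $A$ be an abelian variety of dimension $g\geq 1$ over a number field $K$, let $\ell$ be a prime, and let $H\subset A[\ell^\infty]$ be a finite subgroup. We are interested in the size of the cyclotomic part of $K(H)$, that is, in the degree
\[
\delta(H)=[K(H)\cap K(\mu_{\ell^\infty}):K].
\]
Hindry and Ratazzi compared it with the degrees of the fields $K(\mu_{\ell^n})$ in two ways, in \cite{HR10} and in \cite{HR12}. Choose a polarization of $A$, with Weil pairings $e_{\ell^n}$, and let $\ell^{m_1(H)}$ be the largest order of a root of unity $e_{\ell^n}(P,Q)$, where $n\geq 0$ and $P,Q\in H$ both have order $\ell^n$. We use the terminology of \cite{L}.

\begin{definition}
The variety $A/K$ has \emph{property $(\mu)_w$} if there is a constant $C>0$, depending only on $A/K$, such that for every $\ell$ and every $H$ some integer $n\geq 0$ satisfies
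\begin{equation}\label{eq_mu}
C^{-1}\,[K(\mu_{\ell^n}):K]\leq \delta(H)\leq C\,[K(\mu_{\ell^n}):K].
\end{equation}
It has \emph{property $(\mu)_s$} if, for a suitable $C$, one can always take $n=m_1(H)$.
\end{definition}

The purpose of this note is to give a simple proof of the following theorem of Lombardo \cite[Theorem 1.4]{L}.

\begin{theorem}\label{thm_w}
Every abelian variety over a number field has property $(\mu)_w$.
\end{theorem}

We also reprove the companion result \cite[Theorem 1.5]{L}, in a form that uses only cyclic subgroups and a single, arbitrary prime.

\begin{theorem}\label{thm_s}
Let $A$ be a member of Mumford's family of abelian fourfolds \cite{M}, defined over a number field $K$. For every prime $\ell$ there are cyclic subgroups $H_n\subset A[\ell^n]$ with $\delta(H_n)\to\infty$ as $n\to\infty$. In particular, property $(\mu)_s$ fails for $A$, and hence for some abelian fourfolds with $\operatorname{End}_{\overline K}(A)=\Z$.
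\end{theorem}

Theorem \ref{thm_w} will follow from a more precise statement: either $K(H)$ almost contains $\mu_\ell$, or it has almost no $\ell$-cyclotomic part.

\begin{theorem}\label{thm_alt}
There is a constant $C_0$, depending only on $A/K$, such that for every prime $\ell$ and every finite subgroup $H\subset A[\ell^\infty]$ we have
\[
[K(H,\mu_\ell):K(H)]\leq C_0\qquad\text{or}\qquad [K(H)\cap\Q(\mu_{\ell^\infty}):\Q]\leq C_0 .
\]
\end{theorem}

The idea is that if an automorphism $s$ of the Tate module fixes $H$ pointwise, then so does $F(s)$ for every $F\in\Z_\ell[X]$ with $F(1)=1$, whatever the structure of $H$. When $s$ has order prime to $\ell$, its distinct eigenvalues remain distinct modulo $\ell$, so the eigenvalues of $F(s)$ can be prescribed by interpolation without denominators. We prescribe them so that $F(s)$ stays in the algebraic monodromy group and has a given determinant.

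The only earlier proof of theorem \ref{thm_w} known to us is that of \cite{L}. It studies stabilizers as group schemes over $\Z_\ell$, using an effective Nullstellensatz for their smoothness, B\'ezout's theorem for their components, Lang's theorem for their $\mathbb{F}_\ell$-points, and Hensel's lemma to pass from $H[\ell]$ to $H$. None of these steps occurs here, and all primes are treated alike. We keep the deep input of \cite{L}, namely the bounded index theorem of Serre and Wintenberger, together with Serre's connectedness theorem (theorem \ref{thm_known} below). The other structural results quoted there, on reductive models, their centres and their special fibres, are replaced by the elementary lemma \ref{lem_torus}, also due to Serre.

Two further ingredients come from earlier work. Reading $\delta(H)$ off the cyclotomic character of the stabilizer of $H$ goes back to \cite[Proposition 3.9]{HR12}. Distinguishing cases according to whether a character is trivial on the identity component of a group is the idea of \cite[Lemma 2.20]{L}, which treats $H\subset A[\ell]$; we apply it to a fixed finite list of diagonal groups in characteristic zero.

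Avoiding the passage through $H[\ell]$ does more than save space, as the following example shows.

\begin{example}\label{ex_CM}
Let $A$ be an elliptic curve with complex multiplication over $K$, and let $\ell$ be a large prime that splits in the CM field. In a suitable basis of $T_\ell A$, the image of Galois consists of all matrices $\diag(a,b)$ with $a,b\in\Z_\ell^\times$ \cite[\S4.5]{S72}, and the cyclotomic character is $ab$. Let $H$ be generated by the point $(1,\ell)$ of $A[\ell^2]$. The matrix $\diag(a,b)$ fixes $H$ if and only if $a\equiv1 \pmod{\ell^2}$ and $b\equiv 1\pmod \ell$, while it fixes $H[\ell]$ if and only if $a\equiv 1\pmod\ell$. Hence
\[
[K(H):K(H[\ell])]=\ell(\ell-1),\qquad \mu_\ell\subset K(H),\qquad K(H[\ell])\cap K(\mu_\ell)=K .
\]
This contradicts Lemmas 2.22 and 2.23 of the arXiv version of \cite{L}. The first asserts that the prime-to-$\ell$ part of $[K(H):K(H[\ell])]$ is bounded, and the second that $K(H)$ and $K(H[\ell])$ have the same intersection with $K(\mu_\ell)$ up to bounded degree. The underlying problem is that the stabilizer of the vector $(1,\ell)$ in $\Gm^2$ is not flat over $\Z_\ell$. The argument below uses no lemma of \cite{L}, and shows that the theorem stated there is nonetheless correct.
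\end{example}

\section{Property $(\mu)_w$}
\subsection{Preliminaries}
Put $d=2g$. Let $\rho_\ell:\Gal(\overline K/K)\to\Aut T_\ell A$ be the $\ell$-adic representation, $\Gamma_\ell$ its image, and $G_\ell$ the Zariski closure of $\Gamma_\ell$ in the general linear group of $V_\ell A=T_\ell A\otimes\Q_\ell$. If $\chi_\ell$ denotes the $\ell$-adic cyclotomic character, the Weil pairing gives $\det\rho_\ell=\chi_\ell^{\,g}$.

For a number field $L\subset\overline K$ let $U(L)=\chi_\ell(\Gal(\overline K/L))\subseteq\Z_\ell^\times$, and set
\[
i(L)=[\Z_\ell^\times:U(L)]=[L\cap\Q(\mu_{\ell^\infty}):\Q],\qquad
w(L)=\#\bigl(U(L)\bmod\ell\bigr)=[L(\mu_\ell):L].
\]
By Galois theory,
\begin{equation}\label{eq_delta}
\delta(H)=i(K(H))/i(K),\qquad 1\leq i(K)\leq[K:\Q].
\end{equation}
If $L'/L$ is finite, then $U(L')$ has index at most $[L':L]$ in $U(L)$, so
\begin{equation}\label{eq_ext}
i(L)\leq i(L')\leq[L':L]\,i(L),\qquad w(L)\leq[L':L]\,w(L').
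\end{equation}

\subsection{Known results on the monodromy groups}
The following facts are unconditional.

\begin{theorem}[Serre, Wintenberger]\label{thm_known}
Let $A$ be an abelian variety over a number field $K$.
\begin{enumerate}
\item After replacing $K$ by a finite extension, $G_\ell$ is connected for every $\ell$.
\item There is an integer $B$ such that $[G_\ell(\Q_\ell)\cap\Aut T_\ell A:\Gamma_\ell]\leq B$ for every $\ell$.
\end{enumerate}
\end{theorem}

Part (1) is proved in \cite{S81}; see also \cite{LP}. Part (2) rests on \cite{S86} and \cite{W}; see \cite[Theorem 1.2]{Z} for a complete treatment, and \cite[Theorem 2.8]{LLZ} for the statement in this form.

Theorem \ref{thm_alt} says that $\min\{w(K(H)),i(K(H))\}$ is bounded. By \eqref{eq_ext} it suffices to prove this after a finite extension of $K$, so \emph{until theorem \ref{thm_alt} is proved we assume that every $G_\ell$ is connected}. Every semisimple element of $G_\ell(\Qlbar)$ then lies in a maximal torus, and all maximal tori are conjugate over $\Qlbar$ \cite[11.3 and 11.10]{B}.

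We view $\Gm^d$ as the diagonal torus of $\GL_{d}$; all its algebraic subgroups in characteristic zero are defined over $\Q$. The next lemma is due to Serre \cite{S81} (see also \cite[Corollary 2.5]{H}), and we include its proof.

\begin{lemma}\label{lem_torus}
There is a subtorus $S\subseteq\Gm^d$ such that, for every $\ell$, every maximal torus of $G_\ell$ over $\Qlbar$ is equal to $S$ in a suitable basis of $V_\ell A\otimes\Qlbar$.
\end{lemma}
\begin{proof}
Let $S_\ell\subseteq\Gm^d$ be a diagonalized maximal torus of $G_\ell$, and let $c:\GL_d\to\mathbb{A}^{d-1}\times\Gm$ be the characteristic polynomial map. Taking semisimple parts shows that $c(G_\ell)=c(S_\ell)$, and this set is closed because $c$ is finite on $\Gm^d$. Let $\ell'$ be another prime. By Chebotarev's theorem, the Frobenius elements at the places of good reduction prime to $\ell\ell'$ are Zariski dense in both $G_\ell$ and $G_{\ell'}$. Their characteristic polynomials are rational, and are the same for $\ell$ and $\ell'$, so $c(S_\ell)=c(S_{\ell'})$. Thus $S_{\ell'}$ has the same dimension as $S_\ell$, and lies in the union of the tori obtained from $S_\ell$ by permuting coordinates. Being irreducible, it is one of them.
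\end{proof}

\subsection{Interpolation}
We first choose an integer $N$ that depends on $S$ alone.

\begin{lemma}\label{lem_cochar}
There is an integer $N\geq1$ with the following property. If $s=\diag(s_1,\dots,s_d)$ is a point of $S$ over a field of characteristic zero and $(\det s)^N\neq1$, then $S$ has a cocharacter $t\mapsto\diag(t^{a_1},\dots,t^{a_d})$ such that $a_1+\dots+a_d=N$ and
\begin{equation}\label{eq_pattern}
a_j=a_k\ \text{ whenever }s_j=s_k,\qquad a_j=0\ \text{ whenever }s_j=1.
\end{equation}
\end{lemma}
\begin{proof}
Only finitely many subgroups $D\subseteq S$ can be defined by equations of the form $x_j=x_k$ or $x_j=1$. To each of them we attach an integer $n_D\geq1$. If $\det$ is trivial on the torus $D^0$, take $n_D=[D:D^0]$, so that $\det^{n_D}$ is trivial on $D$. Otherwise, choose a cocharacter $\nu_D$ of $D^0$ with $\det\nu_D(t)=t^{n_D}$ and $n_D>0$. Let $N$ be the product of all the $n_D$.

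Given $s$, let $D$ be defined by all those equations of the above form that $s$ satisfies. Since $s\in D$ and $(\det s)^N\neq1$, we are in the second case, and $\nu_D^{N/n_D}$ is the required cocharacter.
\end{proof}

\begin{lemma}\label{lem_interp}
Let $s\in G_\ell(\Q_\ell)$ have finite order prime to $\ell$, and suppose that $(\det s)^N\neq1$. For every $t\in\Z_\ell^\times$ there is a polynomial $F\in\Z_\ell[X]$ such that
\[
F(1)=1,\qquad F(s)\in G_\ell(\Q_\ell),\qquad \det F(s)=t^{N\cdot d!}.
\]
\end{lemma}
\begin{proof}
The element $s$ is semisimple, so it lies in a maximal torus of $G_\ell$. By lemma \ref{lem_torus} there is a basis over $\Qlbar$ in which $s=\diag(s_1,\dots,s_d)\in S\subseteq G_\ell$. Let $a_1,\dots,a_d$ be as in lemma \ref{lem_cochar}. The field $E=\Q_\ell(s_1,\dots,s_d)$ is the splitting field of the characteristic polynomial of $s$, so it is Galois over $\Q_\ell$, of degree $e$ dividing $d!$.

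The numbers $1,s_1,\dots,s_d$ are roots of unity of order prime to $\ell$, so any two of them are either equal or differ by a unit of $\mathcal O_E$. Lagrange's formula therefore gives $f\in\mathcal O_E[X]$ with
\[
f(1)=1,\qquad f(s_j)=t^{a_j}\quad(1\leq j\leq d);
\]
these conditions are consistent by \eqref{eq_pattern}. Now $f(s)$ is an endomorphism of $V_\ell A\otimes E$, and in the chosen basis it is $\diag(t^{a_1},\dots,t^{a_d})\in S$. Hence $f(s)\in G_\ell(E)$ and $\det f(s)=t^N$.

Since $s$, $t$ and $G_\ell$ are defined over $\Q_\ell$, for every $\tau\in\Gal(E/\Q_\ell)$ the element $f^\tau(s)=\tau(f(s))$ also lies in $G_\ell(E)$ and has determinant $t^N$. We can thus take $F=\bigl(\prod_\tau f^\tau\bigr)^{d!/e}\in\Z_\ell[X]$.
\end{proof}

\subsection{Proof of theorems \ref{thm_alt} and \ref{thm_w}}

\begin{proof}[Proof of theorem \ref{thm_alt}]
Put $L=K(H)$ and $R=N\cdot d!\cdot B!$. We show that if $w(L)>gN$, then $i(L)\leq R^2$.

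As $\mathbb F_\ell^\times$ is cyclic, there is $\sigma\in\Gal(\overline K/L)$ such that $\chi_\ell(\sigma)\bmod\ell$ has order $w(L)$. The closed subgroup of $\Gamma_\ell$ generated by $\rho_\ell(\sigma)$ fixes $H$ pointwise. It is procyclic with an open pro-$\ell$ subgroup, so it is the product of a finite group of order prime to $\ell$ and a pro-$\ell$ group. Let $s$ be the component of $\rho_\ell(\sigma)$ in the first factor. Then $s$ fixes $H$ pointwise and $\det s\equiv\chi_\ell(\sigma)^g\pmod\ell$. Since $w(L)>gN$, we have $(\det s)^N\neq1$.

Let $t\in\Z_\ell^\times$, let $F$ be as in lemma \ref{lem_interp}, and put $M=F(s)$. The element $M$ preserves $T_\ell A$ and its determinant is a unit, so $M\in G_\ell(\Q_\ell)\cap\Aut T_\ell A$. Moreover,
\[
MP=F(s)P=F(1)P=P\qquad\text{for all }P\in H.
\]
By theorem \ref{thm_known}(2), $M^{B!}=\rho_\ell(\sigma')$ for some $\sigma'\in\Gal(\overline K/K)$. This $\sigma'$ fixes $H$, hence $L$, and so
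\[
t^R=\det M^{B!}=\chi_\ell(\sigma')^g\in U(L).
\]
Thus $U(L)$ contains all $R$-th powers. As $\Z_\ell^\times$ is topologically generated by two elements, $i(L)\leq R^2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_w}]
Here $K$ is arbitrary. Put $L=K(H)$ and $\kappa=[K:\Q]$, and apply theorem \ref{thm_alt}. If $i(L)\leq C_0$, then $1\leq\delta(H)\leq C_0$ by \eqref{eq_delta}, and we take $n=0$. Otherwise $w(L)\leq C_0$. The index of $U(L)\cap(1+\ell\Z_\ell)$ in the pro-$\ell$ group $1+\ell\Z_\ell$ is $\ell^{n-1}$ for some $n\geq1$, and then
\[
i(L)=\frac{q}{w(L)},\qquad\text{where } q=\ell^{n-1}(\ell-1)=[\Q(\mu_{\ell^n}):\Q].
\]
By \eqref{eq_delta}, $\delta(H)$ lies between $q/(\kappa C_0)$ and $q$, while $[K(\mu_{\ell^n}):K]$ lies between $q/\kappa$ and $q$. In both cases \eqref{eq_mu} holds with $C=\kappa C_0$.
\end{proof}

\section{Property $(\mu)_s$}
The proof in \cite{L} computes the stabilizer of a particular Lagrangian subspace of $A[\ell]$, for infinitely many $\ell$, and the introduction of that paper attributes the failure of $(\mu)_s$ to exceptional Tate classes. We use an invariant directly, namely Cayley's hyperdeterminant \cite[Chapter 14]{GKZ}.

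\begin{lemma}\label{lem_cayley}
Let $k$ be a field of characteristic zero. There is a nonzero polynomial function $\Phi$ on $k^2\otimes k^2\otimes k^2$ such that $\Phi(Mv)=\det(M)\,\Phi(v)$ for all $v$ and all $M=a\otimes b\otimes c$ with $a,b,c\in\GL_2(k)$.
\end{lemma}
\begin{proof}
Write $v=X\otimes e_1+Y\otimes e_2$, where $X,Y\in k^2\otimes k^2$ are viewed as $2\times2$ matrices. Let $\Delta(v)$ be the discriminant of the binary quadratic form $\det(xX+yY)$. It is not identically zero, as $X=\diag(1,0)$ and $Y=\diag(0,1)$ give the form $xy$. The operator $a\otimes b\otimes1$ multiplies the form by $\det a\det b$, and $1\otimes1\otimes c$ makes a linear substitution of determinant $\det c$ in $(x,y)$. Hence $\Delta(Mv)=(\det a\det b\det c)^2\Delta(v)$. Since $\det M=(\det a\det b\det c)^4$, we can take $\Phi=\Delta^2$.
\end{proof}

\subsection{Mumford's fourfolds, and the proof of theorem \ref{thm_s}}
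We need the following facts. If $A$ belongs to the family of \cite[\S4]{M}, then $H_1(A(\mathbb C),\overline\Q)$ can be identified with $(\overline\Q^2)^{\otimes3}$ in such a way that the Mumford--Tate group $\MT(A)$ lies in the image of $\GL_2^3$. The general member has endomorphism ring $\Z$, and by \cite{N} there are such members over number fields. Finally, for any $A/K$ and any $\ell$ there is a finite extension $K'/K$ with $\rho_\ell(\Gal(\overline K/K'))\subseteq\MT(A)(\Q_\ell)$ \cite[Proposition 6.2]{D}.

\begin{proof}[Proof of theorem \ref{thm_s}]
Fix $\ell$ and $K'$ as above. By lemma \ref{lem_cayley} and the identity $\det\rho_\ell=\chi_\ell^4$, there is a nonzero polynomial function $\Phi$ on $V_\ell A\otimes\Qlbar$ such that
\[
\Phi(\rho_\ell(\sigma)v)=\chi_\ell(\sigma)^4\,\Phi(v)\qquad\text{for all }v\text{ and all }\sigma\in\Gal(\overline K/K').
\]
Scale $\Phi$ so that its coefficients in a basis of $T_\ell A$ are integral. As $T_\ell A$ is Zariski dense, we can fix $v\in T_\ell A$ with $\Phi(v)\neq0$, and an integer $r\geq 0$ with $|\Phi(v)|_\ell\geq\ell^{-r}$. Let $H_n$ be generated by the image of $v$ in $A[\ell^n]$.

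If $n>r$ and $\sigma$ fixes $K'(H_n)$, then $\rho_\ell(\sigma)v\equiv v\pmod{\ell^n}$. Therefore $|(\chi_\ell(\sigma)^4-1)\Phi(v)|_\ell\leq\ell^{-n}$, and so $\chi_\ell(\sigma)^4\equiv1\pmod{\ell^{n-r}}$. At most $8$ elements of $(\Z/\ell^{n-r}\Z)^\times$ have order dividing $4$, whence
\[
i(K'(H_n))\geq \ell^{n-r-1}(\ell-1)/8 .
\]
By \eqref{eq_delta} and \eqref{eq_ext}, $\delta(H_n)\to\infty$. On the other hand $m_1(H_n)=0$, because $H_n$ is cyclic and the Weil pairing is alternating. Property $(\mu)_s$ would force $\delta(H_n)$ to be bounded, so it does not hold.
\end{proof}

\end{document}
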